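\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\defi}{\mathfrak D}
\newcommand{\conj}{\mathrm c}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Duality and the deficiency of Hilbert squares]
{Poincar\'e duality and the Smith--Thom deficiency of Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kharlamov--R\u asdeaconu lower bound for the
Smith--Thom deficiency of the Hilbert square of a maximal real variety. The bound
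follows from Poincar\'e duality and the exact sequence of a single pair, whose Betti
numbers are given by the Smith sequence. The argument treats all dimensions at once
and yields a sharper inequality.
\end{abstract}

\maketitle

\section{Introduction}

For a real algebraic variety $X$, the total $\FF_2$-Betti number of the real locus
never exceeds that of the complex locus. The gap
$$
\defi(X)=\beta_*(X(\CC))-\beta_*(X(\RR))
$$
is the \emph{Smith--Thom deficiency}, and $X$ is \emph{maximal} when it vanishes.

Symmetric products preserve maximality, by a theorem of Franz \cite{franz}.
Kharlamov and R\u asdeaconu discovered that Hilbert squares do not, first for
surfaces \cite{KR-surfaces} and then for complete intersections of higher dimension
\cite{KR-deficiency}. Hilbert schemes of more points on surfaces are studied in
\cite{bfgk}, and a sufficient condition for the Hilbert square $X^{[2]}$ to be
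maximal is given in \cite{KR-effective}. The following general obstruction is the
main result of \cite{KR-bounds}.

\begin{thm}[Kharlamov--R\u asdeaconu]
\label{main}
Suppose that a nonsingular real projective variety $X$ of dimension $n\geq2$ is
maximal and that $H_*(X(\CC);\ZZ)$ has no $2$-torsion. Write
$\beta_j=\beta_j(X(\CC))$ and $\beta_\odd=\sum_j\beta_{2j+1}$. Then
\begin{equation}
\label{main-bound}
\defi(X^{[2]})\geq
\begin{cases}
\displaystyle
4\Biggl(\sum_{k=0}^{\frac{n-1}2}\sum_{i=0}^{k}\beta_i(X(\RR))
-\sum_{l=0}^{\frac{n-1}2}\sum_{j=0}^{2l}\beta_j-\frac12\beta_\odd\Biggr),
&n\text{ odd},\\[4ex]
\displaystyle
4\Biggl(\sum_{k=1}^{\frac n2}\sum_{i=0}^{k-1}\beta_i(X(\RR))
-\sum_{l=1}^{\frac n2}\sum_{j=0}^{2l-1}\beta_j\Biggr),
&n\text{ even}.
\end{cases}
\end{equation}
\end{thm}

Our aim is to prove this theorem by a short and elementary argument. Put
$$
d_k=\sum_{2i\leq k}\beta_i(X(\RR))-\sum_{j\leq k}\beta_j.
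$$
Both expressions in \eqref{main-bound} are equal to
$2\sum_{k=0}^{n-1}d_k-\beta_\odd$ (see Section~\ref{regroup}). Theorem~\ref{main} is
therefore contained in the following statement.

\begin{thm}
\label{sharper}
Under the hypotheses of Theorem~\ref{main},
$$
\defi(X^{[2]})\geq 2\sum_{k=0}^{n-1}|d_k|-\beta_\odd.
$$
\end{thm}

Here is the idea. Let $M=X^{[2]}(\RR)$, and let $N\subset M$ be the closure of the
set of pairs of nonreal conjugate points. The sums $\beta_k(N)+\beta_k(M,N)$ bound
the Betti numbers of $M$ from above, and the Smith sequence computes them. In general
these sums are not symmetric under $k\mapsto 2n-k$, whereas the Betti numbers of the
closed manifold $M$ are. This forces cancellation in the exact sequence of $(M,N)$,
and the amount is at least $2\sum_{k<n}|d_k|$.

The cut of $M$ along $\partial N$ comes from \cite{KR-surfaces,KR-deficiency}, as
does the computation of the Betti numbers of $N$, and the proof in \cite{KR-bounds}
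starts from the same cut. That proof then uses the Euler characteristic of $M$ to
express the deficiency through ranks of Mayer--Vietoris maps, with a separate
calculation for each parity of $n$. It bounds these ranks by determining the ranks
of the restriction maps from the pieces to $\partial N$. It also relies on two
theorems of Totaro \cite{totaro}. One gives a basis for the cohomology of the space
of unordered pairs of distinct points of a manifold, with boundary values described
by Steenrod squares. The other gives the $\FF_2$-Betti numbers of $X^{[2]}$.

We need none of these steps. Lemma~\ref{duality} takes the place of the rank
computations, so the homology of $\partial N$ never appears, and on the complex side
rational cohomology suffices. Theorem~\ref{sharper} is not stated in
\cite{KR-bounds}, although it can also be obtained from the formulas there by
applying the rank estimates one degree at a time. Unlike \eqref{main-bound}, it gives
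a positive bound for maximal abelian fourfolds.

Section~\ref{prelim} contains two general lemmas. In Section~\ref{topology} we cut
$X^{[2]}(\RR)$ and compute the Betti numbers we need. Both theorems are proved in
Section~\ref{proofs}, and Section~\ref{applications} gives two uses of the sharper
bound.

\subsection*{Notation and conventions}

\begin{itemize}
\item[1)] We identify $X$ with $X(\CC)$, denote complex conjugation by $\conj$, and
set $F=X(\RR)$. The symmetric square of $F$ is $F^{(2)}$, and its diagonal is
$\Delta_F$.

\item[2)] Coefficients are in $\FF_2$ unless indicated. The letters $\beta$ and $b$
stand for Betti numbers over $\FF_2$ and $\QQ$. When no space is named, as in
$\beta_*$ or $\beta_\odd$, they refer to $X$.

\item[3)] For a space or a pair, $P(\,\cdot\,)=\sum_k\beta_k(\,\cdot\,)t^k$ is the
Poincar\'e polynomial. We put $p=P(X)$ and $f=P(F)$.

\item[4)] For a Laurent polynomial $G$, we put $G^\vee(t)=t^{2n}G(1/t)$ and denote by
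$\|G\|$ the sum of the absolute values of its coefficients. We call $G$
\emph{symmetric} if $G^\vee=G$. By Poincar\'e duality, $p(t)$, $f(t)^2$ and $f(t^2)$
are symmetric.
\end{itemize}

\section{Smith theory and an auxiliary duality estimate}
\label{prelim}

\subsection{The Smith sequence}

Call a simplicial involution \emph{regular} if it fixes every invariant simplex
pointwise. Any simplicial involution becomes regular after barycentric subdivision,
and any smooth involution of a closed manifold is simplicial for some triangulation
\cite{illman}. The next lemma is the numerical content of the classical Smith
sequence \cite[Chapter~III]{bredon}.

\begin{lem}
\label{smith}
Let $\sigma$ be a regular involution of a finite complex $Y$, with fixed set $Z$ and
quotient $\bar Y$. Let $\gamma_k$ be the codimension in $H_k(Y)$ of the space of
classes of $\sigma$-invariant cycles, and let $\Gamma=\sum_k\gamma_kt^k$. Then
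\begin{equation}
\label{smith-formula}
(1-t)P(\bar Y,Z)=t\bigl(P(Z)-P(Y)\bigr)+(1+t)\Gamma.
\end{equation}
\end{lem}

\begin{proof}
The projection of chain complexes $C_*(Y)\to C_*(\bar Y,Z)$ is onto. Its kernel is
the complex of invariant chains,
$$
\Ker(1+\sigma)=C_*(Z)\oplus(1+\sigma)C_*(Y).
$$
The second summand is isomorphic to $C_*(Y)/\Ker(1+\sigma)=C_*(\bar Y,Z)$. We thus
have an exact sequence
$$
\cdots\to H_k(Z)\oplus H_k(\bar Y,Z)\xrightarrow{\ \iota_k\ }H_k(Y)\to
H_k(\bar Y,Z)\to\cdots
$$
with $\dim\Coker\iota_k=\gamma_k$. Hence
\begin{align*}
\beta_k(\bar Y,Z)&=\dim\Coker\iota_k+\dim\Ker\iota_{k-1}\\
&=\gamma_k+\beta_{k-1}(Z)+\beta_{k-1}(\bar Y,Z)-\beta_{k-1}(Y)+\gamma_{k-1},
\end{align*}
which is \eqref{smith-formula} in degree $k$.
\end{proof}

\subsection{Cancellation forced by duality}

We now combine Poincar\'e duality with the familiar identity behind the Morse
inequalities.

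\begin{lem}
\label{duality}
Let $M$ be a closed $2n$-manifold, let $N\subset M$ be a compact submanifold with
boundary, and put $A=P(N)+P(M,N)$. If $A^\vee-A=(1+t)D$, then
$$
\beta_*(M)\leq A(1)-\|D\|.
$$
\end{lem}

\begin{proof}
Let $q_k$ be the rank of $\partial\colon H_{k+1}(M,N)\to H_k(N)$, and let
$Q=\sum_kq_kt^k$. The exact sequence of the pair gives $A=P(M)+(1+t)Q$. Since $P(M)$
is symmetric, $D=t^{-1}Q^\vee-Q$. The $q_k$ are nonnegative, so
$\|D\|\leq2Q(1)=A(1)-\beta_*(M)$.
\end{proof}

\section{Topology of the Hilbert square}
\label{topology}

From now on, $X$ is a maximal nonsingular real projective variety of dimension
$n\geq2$. Thus $f(1)=p(1)=\beta_*$, and in particular $F\neq\varnothing$. We use the
standard description
$$
X^{[2]}=\Bl_\Delta(X\times X)/\tau,
$$
where $\tau$ is induced by the exchange of factors. The fixed set of $\tau$ is the
exceptional divisor $E$, which we also regard as a divisor in $X^{[2]}$. The variety
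$X^{[2]}$ is nonsingular, so $M=X^{[2]}(\RR)$ is a closed $2n$-manifold.

\subsection{Cutting the real locus}

A $\conj$-invariant pair of distinct points consists either of two conjugate nonreal
points or of two real points. Hence $M\setminus E(\RR)$ is the disjoint union of the
open sets
$$
U_-=(X/\conj)\setminus F\qquad\text{and}\qquad U_+=F^{(2)}\setminus\Delta_F.
$$
Following \cite[Section~3]{KR-deficiency}, we consider the compact set
$N=U_-\cup E(\RR)$.

\begin{lem}
\label{cut}
The set $N$ is a $2n$-dimensional submanifold of $M$ with boundary $E(\RR)$, and
$$
P(N)=P(X/\conj,F)^\vee,\qquad P(M,N)=P(F^{(2)},\Delta_F).
$$
\end{lem}

\begin{proof}
A point of $E(\RR)$ lies over a point of $F$. Near the latter, choose holomorphic
coordinates in which $\conj$ is the standard conjugation. Up to the order of the
coordinates, a chart of the blowup parametrizes the pairs
$$
\bigl(a+s(1,u),\ a-s(1,u)\bigr),\qquad a\in\CC^n,\quad u\in\CC^{n-1},\quad s\in\CC,
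$$
and $\tau$ changes the sign of $s$. So $a$, $u$ and $w=s^2$ are coordinates on
$X^{[2]}$, and $M$ is the set where they are all real. On $M$, the conditions $w<0$,
$w=0$ and $w>0$ define $U_-$, $E(\RR)$ and $U_+$, respectively. This proves the first
assertion.

The spaces $N/\partial N$ and $(X/\conj)/F$ are both the one-point compactification
of $U_-$. Likewise, $M/N$ and $F^{(2)}/\Delta_F$ are both the one-point
compactification of $U_+$. The two formulas follow, since
$P(N)=P(N,\partial N)^\vee$ by Lefschetz duality.
\end{proof}

\subsection{Betti numbers}

Both formulas of the next lemma are known. The first is equivalent to a formula in
\cite[Lemma~2.5]{KR-deficiency}, and the Betti numbers of a symmetric square
relative to its diagonal go back to Richardson \cite{richardson}. We derive both
from Lemma~\ref{smith}.

\begin{lem}
\label{pieces}
Put $R=P(X/\conj,F)$, $S=P(F^{(2)},\Delta_F)$ and
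$\Lambda=\frac12\bigl(f(t)^2-f(t^2)\bigr)$. Then
$$
R=t\,\frac{f(t)-p(t)}{1-t},\qquad S=\Lambda+t\,\frac{f(t)-f(t^2)}{1-t}.
$$
\end{lem}

\begin{proof}
Apply \eqref{smith-formula} to $(X,\conj)$. At $t=1$ it reads
$2\Gamma(1)=p(1)-f(1)=0$. Hence $\Gamma=0$, which gives the formula for $R$.

Next, triangulate $F$ and subdivide the product cells of $F\times F$
barycentrically. The exchange of factors is then a regular involution. Choose
simplicial cycles $z_i$ representing a homogeneous basis of $H_*(F)$. The products
$z_i\times z_j$ represent a basis of $H_*(F\times F)$, so the invariant classes are
spanned by the classes of
$$
z_i\times z_i\qquad\text{and}\qquad z_i\times z_j+z_j\times z_i\quad(i<j).
$$
These cycles are themselves invariant. Therefore
$\Gamma=\sum_{i<j}t^{\dim z_i+\dim z_j}=\Lambda$. Since
$P(F\times F)=f(t^2)+2\Lambda$, formula \eqref{smith-formula} becomes
\[
(1-t)S=t\bigl(f(t)-f(t^2)\bigr)+(1-t)\Lambda.\qedhere
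\]
\end{proof}

For the complex locus we need only a lower bound, and the standard count over $\QQ$
provides one. (Totaro \cite{totaro} proves the much harder reverse inequality.)

\begin{lem}
\label{complex}
If $H_*(X;\ZZ)$ has no $2$-torsion, then
$$
\beta_*(X^{[2]})\geq b_*(X^{[2]})=\binom{\beta_*}2+n\beta_*-\beta_\odd.
$$
\end{lem}

\begin{proof}
The universal coefficient theorem gives the inequality, and shows that
$b_j(X)=\beta_j$ for all $j$. By transfer, $H^*(X^{[2]};\QQ)$ is the $\tau$-invariant
part of $H^*(\Bl_\Delta(X\times X);\QQ)$. By the blowup formula
\cite[Theorem~7.31]{voisin}, the latter space is the direct sum of the pullback of
$H^*(X\times X;\QQ)$ and of $n-1$ copies of $H^*(X;\QQ)$ pushed forward from $E$.
These copies consist of invariant classes, because $\tau$ is holomorphic and is the
identity on $E$. On $H^*(X\times X;\QQ)$, the action is
$x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x$, with trace $\beta_*-2\beta_\odd$.
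Thus
\[
b_*(X^{[2]})=\tfrac12\bigl(\beta_*^2+\beta_*-2\beta_\odd\bigr)+(n-1)\beta_*
=\binom{\beta_*}2+n\beta_*-\beta_\odd.\qedhere
\]
\end{proof}

\section{The Smith--Thom deficiency via Poincar\'e duality}
\label{proofs}

\subsection{Proof of Theorem \ref{sharper}}

The generating function of the numbers $d_k$ is
$$
D=\sum_{k\geq0}d_kt^k=\frac{f(t^2)-p(t)}{1-t}.
$$
By maximality, it is a polynomial of degree less than $2n$. The numerator is
symmetric, so $(tD)^\vee=-D$. In other words $d_{2n-1-k}=-d_k$, and hence
$\|D\|=2\sum_{k=0}^{n-1}|d_k|$.

Lemma~\ref{pieces} gives $S=R+\Lambda-tD$. By Lemma~\ref{cut}, therefore,
$$
A:=P(N)+P(M,N)=R^\vee+S=(R^\vee+R+\Lambda)-tD.
$$
The term in parentheses is symmetric, so
$$
A^\vee-A=tD-(tD)^\vee=(1+t)D.
$$
Letting $t\to1$ in Lemma~\ref{pieces}, we get $R(1)=p'(1)-f'(1)$ and
$S(1)=\binom{\beta_*}2+f'(1)$. Also $p'(1)=n\beta_*$, since $p$ is symmetric. Thus
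$A(1)=\binom{\beta_*}2+n\beta_*$, and Lemma~\ref{duality} yields
$$
\beta_*\bigl(X^{[2]}(\RR)\bigr)\leq\binom{\beta_*}2+n\beta_*-2\sum_{k=0}^{n-1}|d_k|.
$$
Subtracting this from the inequality of Lemma~\ref{complex} proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}
\label{regroup}

By Theorem~\ref{sharper}, it is enough to check that the right-hand side of
\eqref{main-bound} equals $2\sum_{k=0}^{n-1}d_k-\beta_\odd$. Put
$\phi_k=\sum_{i\leq k}\beta_i(F)$ and $\psi_k=\sum_{j\leq k}\beta_j$, so that
$d_k=\phi_{\lfloor k/2\rfloor}-\psi_k$. We add the $d_k$ in pairs.

If $n=2m$, sum the identities
$$
d_{2l-2}+d_{2l-1}=2(\phi_{l-1}-\psi_{2l-1})+\beta_{2l-1}
$$
over $1\leq l\leq m$. By duality $\sum_{l=1}^m\beta_{2l-1}=\frac12\beta_\odd$, so
$$
2\sum_{k=0}^{n-1}d_k-\beta_\odd=4\sum_{l=1}^m(\phi_{l-1}-\psi_{2l-1}).
$$

If $n=2m+1$, sum the identities
$$
d_{2l-1}+d_{2l}=2(\phi_l-\psi_{2l})+\beta_{2l}-\beta_l(F)
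$$
over $0\leq l\leq m$, where $d_{-1}=0$. By duality and maximality,
$\sum_{l=0}^m\beta_{2l}=\frac12(\beta_*-\beta_\odd)$ and
$\sum_{l=0}^m\beta_l(F)=\frac12\beta_*$, so
$$
2\sum_{k=0}^{n-1}d_k-\beta_\odd=4\sum_{l=0}^m(\phi_l-\psi_{2l})-2\beta_\odd.
$$
These are the two expressions in \eqref{main-bound}. \qed

\section{Applications}
\label{applications}

\subsection{Abelian fourfolds}

Let $X$ be a maximal real abelian fourfold. Its real locus is a union of $4$-tori,
and maximality forces their number to be $16$. Thus $p=(1+t)^8$ and $f=16(1+t)^4$,
which gives
$$
(d_0,d_1,d_2,d_3)=(15,\,7,\,43,\,-13),\qquad\beta_\odd=128.
$$
The right-hand side of \eqref{main-bound} is $-24$, while Theorem~\ref{sharper} gives
$\defi(X^{[2]})\geq28$. So Betti numbers alone show that $X^{[2]}$ is not maximal. In
\cite{KR-bounds} this case is handled by an additional argument specific to tori,
which gives the bound $32$.

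\subsection{Varieties without odd homology}

Suppose that $X$ is maximal and $\beta_\odd=0$. Then $H_*(X;\ZZ)$ has no $2$-torsion,
and Theorem~\ref{sharper} reads $\defi(X^{[2]})\geq\|D\|$. If $X^{[2]}$ is maximal,
then $D=0$, that is, $\beta_k(X(\RR))=\beta_{2k}(X(\CC))$ for all $k$. For maximal
$X$, the inequality is thus a quantitative form of
\cite[Theorem~1.7]{KR-deficiency}.

\end{document}
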